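\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{center}
\textbf{\large Prisms on a Simplex Realize Any Finite Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent\textbf{Abstract}
Doignon (2018) shows that every finite group is the automorphism group of a
binary, combinatorial, convex polytope whose skeleton has diameter at most 2
and admits only automorphisms that come from isometries of the polytope. We
give a short, self-contained proof by means of a different polytope, obtained
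by erecting triangular prisms on a simplex. The complement of its skeleton is
a prescribed graph with every link replaced by a hexagon, so that its
symmetries can be read off directly.

\medskip

\noindent\textbf{Keywords} Automorphism group, binary polytope, edge polytope,
skeleton

\medskip

\noindent\textbf{AMS-classification} 05E18; 52B15

\section{Introduction}\label{sect_Introduction}

The \textsl{skeleton} of a convex polytope $P$ is the graph formed by its
vertices and edges. A permutation of the vertices of $P$ is a
\textsl{combinatorial automorphism} when it preserves the collection of vertex
sets of faces. \citet{SW} proved that the combinatorial automorphisms of a
polytope can form any prescribed finite group. Their method, which inserts
Schlegel diagrams into a barycentric subdivision, was developed further by
\citet{SSW} and applied by \citet{CLS}. \citet{Doignon} found a simpler
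argument that gives a stronger conclusion, Theorem~\ref{theorem} below. Our
purpose is to prove his theorem in full with less work.

A polytope is \textsl{binary} when its vertices lie in $\{0,1\}^d$. Following
\citet{NP}, a binary polytope is \textsl{combinatorial} when the midpoint of
any two nonadjacent vertices is also the midpoint of another pair of vertices.
By an \textsl{isometry of} $P$ we mean an isometry of the ambient euclidean
space that maps $P$ onto itself.

\begin{theorem}[\citealp{Doignon}]\label{theorem}
Let $G$ be a finite group. In some space $\R^d$ there is a convex polytope
$P_G$ such that
\begin{enumerate}[\quad\rm(i)]
\item the combinatorial automorphisms of $P_G$ form a group isomorphic to $G$;
\item each of them extends to an isometry of $P_G$;
\item $P_G$ is binary and combinatorial;
\item the skeleton of $P_G$ has diameter at most $2$;
\item all automorphisms of the skeleton are combinatorial automorphisms of
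$P_G$.
\end{enumerate}
\end{theorem}

We keep Doignon's plan of going from the group to a graph $\Gamma$
(Section~\ref{sect_Graph}) and then from the graph to a polytope
(Section~\ref{sect_Polytope}), but we change the polytope. His is spanned by
the origin and the characteristic vectors of the nodes and links of $\Gamma$,
and it records $\Gamma$ in the neighborhood of the origin. He therefore has to
settle four cases of adjacency, to determine when no other vertex looks like
the origin, to study the automorphisms of the skeleton that are not
combinatorial, and to modify $\Gamma$ so as to exclude them.

Here $\Gamma$ is recorded in the complement of the whole skeleton. The idea is
that the six diagonals of the square faces of a triangular prism form a
hexagon. We use one prism for each link of $\Gamma$, in such a way that these
diagonals are the only pairs of nonadjacent vertices. This one fact about the
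polytope gives (iii) and (iv) at once, and it gives (i), (ii) and (v) together
after a look at degrees. Section~\ref{sect_Group} concludes the proof and
comments on the size of $P_G$. The references serve only for attribution: the
proofs use nothing beyond the basic properties of faces of polytopes.

\section{Building a Leafless Graph for a Group}\label{sect_Graph}

Graphs are finite, simple and nonempty. As in \citet{Doignon}, a graph has
\textsl{nodes} and \textsl{links}, whereas a polytope has vertices and edges.
A graph is \textsl{leafless} when no node has degree $1$; isolated nodes are
allowed.

\citet{Frucht39} represented every finite group as the automorphism group of a
graph, and later even of a cubic graph \citep{Frucht49}. The next lemma is
thus classical. For completeness we include a proof, which adapts the device
of attaching a chain to each group element, used for ordered sets by
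\citet{Birkhoff}.

\begin{lemma}\label{lem_graph}
Every finite group $G$ is isomorphic to $\Aut(\Gamma)$ for some leafless
graph $\Gamma$.
\end{lemma}

\begin{proof}
Write $G=\{g_1,\dots,g_n\}$ with $n=|G|$. If $n\le2$, take $n$ isolated nodes.
If $n\ge3$, take as nodes the elements of $G$, called \textsl{hubs}, and the
pairs $(g,i)$ with $g\in G$ and $1\le i\le n$. For each $g$, form the path
$(g,1),\dots,(g,n)$, link each $(g,i)$ to the hub $gg_i$, and link $(g,1)$
also to $gg_2$. The hubs have degree $n+1\ge4$, the nodes $(g,n)$ have degree
$2$, and all other nodes have degree $3$. The group $G$ acts faithfully on
this graph by the left multiplications $g\mapsto hg$, $(g,i)\mapsto(hg,i)$.

Any automorphism $\alpha$ permutes the hubs, and hence also the $n$ paths that
remain when the hubs are deleted. It respects the direction of the paths,
because their two ends have different degrees. After composing $\alpha$ with a
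left multiplication, we may thus assume that it fixes all the nodes $(1_G,i)$.
For $i\ge2$, the only hub linked to $(1_G,i)$ is $g_i$. So $\alpha$ fixes
$g_2,\dots,g_n$, and then $g_1$ too. Finally, $(g,n)$ is the only neighbor of
degree $2$ of the hub $gg_n$, so $\alpha$ fixes $(g,n)$ and with it every node
of its path. Hence $\alpha$ is the identity.
\end{proof}

\section{Building a Polytope of Prisms for a Graph}\label{sect_Polytope}

Let $\Gamma=(V,E)$ be a graph. Denote by $X$ the disjoint union of $V$ and
$E$, and let $J=E\cup\{0\}$, where $0$ is a new symbol. To each $j$ in $J$ we
attach a subset $T_j$ of $X$:
\[
T_0=X,\qquad\qquad T_e=\{u,v,e\}\quad\text{for each link } e=\{u,v\}.
\]
For $x\in X$ and $j\in J$, let $p(x,j)$ be the point
$(\varepsilon_x,\varepsilon_j)$ of the euclidean space $\R^X\times\R^J$, where
$\varepsilon_x$ and $\varepsilon_j$ are canonical basis vectors of the first
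and second factor. Our polytope is
\begin{equation}\label{eqn_Q}
Q(\Gamma)\;=\;\conv\{\,p(x,j)\mid j\in J,\ x\in T_j\,\}.
\end{equation}
The points listed in \eqref{eqn_Q} are vertices of the unit cube, so they are
exactly the vertices of $Q(\Gamma)$. Geometrically, the points $p(x,0)$ span a
simplex, and each link $e$ erects a prism on the triangle of that simplex
indexed by $T_e$.

In other terms, $Q(\Gamma)$ is the edge polytope of a bipartite graph with
sides $X$ and $J$. The next proposition is an instance of the adjacency
criterion of \citet{OH98} for edge polytopes, and we prove it by the usual
restriction to a small face (see \citealp{OH08}, Lemma~1.4, and
\citealp{TZ}).

\begin{proposition}\label{prop_skeleton}
The pairs of distinct, nonadjacent vertices of $Q(\Gamma)$ are exactly the
pairs
\[
\{\,p(x,0),\ p(y,e)\,\}\qquad\text{with } e\in E,\quad x,y\in T_e,\quad x\ne y.
\]
Each of them is a diagonal of a square face.
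\end{proposition}

\begin{proof}
Consider two distinct vertices $p(x,j)$ and $p(y,k)$. All coordinates are
nonnegative on $Q(\Gamma)$, so we define a face $F$ by setting to zero the
coordinates indexed by $X\setminus\{x,y\}$ in the first factor and by
$J\setminus\{j,k\}$ in the second. The vertices of $F$ are those of the points
\[
p(x,j),\qquad p(y,j),\qquad p(y,k),\qquad p(x,k)
\]
that are listed in \eqref{eqn_Q}. If $F$ has at most three vertices, it is a
segment or a triangle, and the two given vertices are adjacent. Otherwise $F$
is the square $[\varepsilon_x,\varepsilon_y]\times[\varepsilon_j,\varepsilon_k]$,
and they are opposite corners of it, hence nonadjacent.

The second case occurs exactly when $x\ne y$, $j\ne k$ and
$x,y\in T_j\cap T_k$. For distinct links $e$ and $f$, the sets $T_e$ and $T_f$
share at most one element. So one of $j$, $k$ must be $0$, which leaves
precisely the pairs in the statement.
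\end{proof}

\begin{corollary}\label{cor}
The polytope $Q(\Gamma)$ is binary and combinatorial, and its skeleton has
diameter at most $2$.
\end{corollary}

\begin{proof}
It is binary by definition. Two opposite corners of a square face have the
same midpoint as the other two corners, and are adjacent to both of them.
\end{proof}

Let $H$ be the complement of the skeleton of $Q(\Gamma)$, and identify each
node $v$ of $\Gamma$ with the vertex $p(v,0)$. For a link $e=\{u,v\}$, the six
pairs in Proposition~\ref{prop_skeleton} make up the two paths
\begin{equation}\label{eqn_paths}
u,\ \ p(e,e),\ \ v
\qquad\qquad\text{and}\qquad\qquad
u,\ \ p(v,e),\ \ p(e,0),\ \ p(u,e),\ \ v.
\end{equation}
The four inner nodes of these paths occur for no other link. Thus
\textsl{$H$ is obtained from $\Gamma$ by replacing each link with two paths,
of lengths $2$ and $4$}.

\begin{lemma}\label{lem_H}
If $\Gamma$ is leafless, then restriction to $V$ is an injective homomorphism
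from $\Aut(H)$ to $\Aut(\Gamma)$.
\end{lemma}

\begin{proof}
In $H$, a node $v$ of $V$ has degree $2\deg_\Gamma(v)\ne2$, while all other
nodes have degree $2$. So any automorphism $\beta$ of $H$ stabilizes $V$. Two
distinct nodes of $V$ are linked in $\Gamma$ if and only if they have a common
neighbor in $H$, so $\beta$ restricts to an automorphism of $\Gamma$.
Moreover, $\beta$ permutes the paths \eqref{eqn_paths}, for these are the
paths of $H$ that join two nodes of $V$ and have no inner node in $V$. Each of
them is determined by its ends and its length. Hence, if $\beta$ fixes every
node of $V$, it is the identity.
\end{proof}

We now compare three groups of permutations of the vertices of $Q(\Gamma)$:
the group $I$ of restrictions of isometries of $Q(\Gamma)$, the group $C$ of
combinatorial automorphisms, and the group $S$ of automorphisms of the
skeleton.

\begin{proposition}\label{prop_groups}
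If $\Gamma$ is leafless, then $I=C=S\cong\Aut(\Gamma)$.
\end{proposition}

\begin{proof}
Isometries of a polytope preserve its faces, and the edges are the faces with
two vertices; so $I\subseteq C\subseteq S$. A graph and its complement have
the same automorphisms, so $S=\Aut(H)$. By Lemma~\ref{lem_H}, restriction to
$V$ therefore embeds $S$ in $\Aut(\Gamma)$. It remains to see that it maps the
subgroup $I$ onto $\Aut(\Gamma)$.

An automorphism $\alpha$ of $\Gamma$ permutes $V$ and $E$. It thus permutes
$X$ and, with $\alpha(0)=0$, also $J$, and we have $\alpha(T_j)=T_{\alpha(j)}$.
The corresponding permutation of the coordinates of $\R^X\times\R^J$ sends
$p(x,j)$ to $p(\alpha(x),\alpha(j))$. So it is an isometry of $Q(\Gamma)$, and
it acts on $V$ as $\alpha$ does.
\end{proof}

The assumption on $\Gamma$ cannot be dropped.

\begin{example}
Suppose that $e$ is the only link at the node $u$. Exchanging the elements $u$
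and $e$ of $X$ then preserves every set $T_j$, and so defines an isometry of
$Q(\Gamma)$. This isometry sends $u$ to $p(e,0)$, hence it comes from no
automorphism of $\Gamma$.
\end{example}

\section{Building a Polytope of Prisms for a Group}\label{sect_Group}

\begin{proof}[Proof of Theorem~\ref{theorem}]
By Lemma~\ref{lem_graph}, there is a leafless graph $\Gamma$ with
$\Aut(\Gamma)\cong G$. Set $P_G=Q(\Gamma)$. Corollary~\ref{cor} gives (iii)
and (iv), and Proposition~\ref{prop_groups} gives (i), (ii) and (v).
\end{proof}

The proof shows slightly more than the theorem states: the vertices of $P_G$
are vertices of a product of two simplices, each of them has exactly two
coordinates equal to $1$, and any two of them lie on a common edge or a common
square face.

We close with the size of $P_G$, on which Theorem~\ref{theorem} puts no
condition. The polytope $Q(\Gamma)$ has $|V|+4\,|E|$ vertices and lies in a
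space of dimension $d=|V|+2\,|E|+1$. For the groups of order $1$ and $2$ we
obtain a point and a segment. For a group of order $n\ge3$, the graph of
Lemma~\ref{lem_graph} has $n^2+n$ nodes and $2n^2$ links, so that $P_G$ has
$9n^2+n$ vertices and $d=5n^2+n+1$. When low dimension matters, the
construction of \citet{Doignon} remains preferable: combined with the small
graphs of \citet{Babai}, it achieves (i)--(iv) in dimension at most $2n$ for
all but three groups.

\begin{thebibliography}{99}

\bibitem[Babai(1974)]{Babai}
Babai, L.: On the minimum order of graphs with given group.
Canad. Math. Bull. 17, 467--470 (1974)

\bibitem[Birkhoff(1946)]{Birkhoff}
Birkhoff, G.: Sobre los grupos de automorfismos.
Rev. Uni\'on Mat. Argentina 11, 155--157 (1946)

\bibitem[Chirvasitu et~al.(2021)]{CLS}
Chirvasitu, A., Ladisch, F., Sober\'on, P.: Finite groups as prescribed
polytopal symmetries. Israel J. Math. 245, 75--91 (2021)

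\bibitem[Doignon(2018)]{Doignon}
Doignon, J.-P.: Any finite group is the group of some binary, convex polytope.
Discrete Comput. Geom. 59, 451--460 (2018); arXiv:1602.02987

\bibitem[Frucht(1939)]{Frucht39}
Frucht, R.: Herstellung von Graphen mit vorgegebener abstrakter Gruppe.
Compositio Math. 6, 239--250 (1939)

\bibitem[Frucht(1949)]{Frucht49}
Frucht, R.: Graphs of degree three with a given abstract group.
Canad. J. Math. 1, 365--378 (1949)

\bibitem[Naddef and Pulleyblank(1981)]{NP}
Naddef, D., Pulleyblank, W.R.: Hamiltonicity and combinatorial polyhedra.
J. Combin. Theory Ser. B 31, 297--312 (1981)

\bibitem[Ohsugi and Hibi(1998)]{OH98}
Ohsugi, H., Hibi, T.: Normal polytopes arising from finite graphs.
J. Algebra 207, 409--426 (1998)

\bibitem[Ohsugi and Hibi(2008)]{OH08}
Ohsugi, H., Hibi, T.: Simple polytopes arising from finite graphs.
arXiv:0804.4287 (2008)

\bibitem[Schulte et~al.(2019)]{SSW}
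Schulte, E., Sober\'on, P., Williams, G.I.: Prescribing symmetries and
automorphisms for polytopes. arXiv:1902.05439 (2019)

\bibitem[Schulte and Williams(2015)]{SW}
Schulte, E., Williams, G.I.: Polytopes with preassigned automorphism groups.
Discrete Comput. Geom. 54, 444--458 (2015)

\bibitem[Tran and Ziegler(2014)]{TZ}
Tran, T., Ziegler, G.M.: Extremal edge polytopes.
Electron. J. Combin. 21(2) (2014); arXiv:1307.6708

\end{thebibliography}

\end{document}
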